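\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\newcommand{\dgcat}{\mathsf{dgcat}}
\newcommand{\rep}{\mathsf{rep}}
\newcommand{\perf}{\mathsf{perf}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Calk}{\mathsf{Calk}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\HH}{\mathrm{HH}}
\DeclareMathOperator*{\colim}{colim}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator*{\tfib}{tfib}
\newcommand{\ca}{{\mathcal A}}
\newcommand{\cb}{{\mathcal B}}
\newcommand{\cc}{{\mathcal C}}
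\newcommand{\cd}{{\mathcal D}}
\newcommand{\ce}{{\mathcal E}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cj}{{\mathcal J}}
\newcommand{\cn}{{\mathcal N}}
\newcommand{\cp}{{\mathcal P}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cu}{{\mathcal U}}
\newcommand{\cw}{{\mathcal W}}
\newcommand{\cx}{{\mathcal X}}
\newcommand{\cy}{{\mathcal Y}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Fp}{\mathbb{F}_p}

\begin{document}

\title{Co-representability of $K$-theory up to $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada's co-representability theorem expresses the morphisms out of the motive of a homotopically finitely presented dg category in terms of algebraic $K$-theory. Efimov obtained such a formula for localizing motives with countably presented source. We prove co-representability theorems, additive and localizing, for every source with a presentation of cardinality less than $\aleph_\omega$, and we show that both fail at $\aleph_\omega$.

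As an application we find the exact range of the universal property of localizing motives. For a regular cardinal $\kappa$, all localizing invariants which commute with $\kappa$-filtered colimits factor through motives if and only if $\kappa<\aleph_\omega$. This was known for $\kappa\le\aleph_1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Algebraic $K$-theory and the various forms of cyclic homology are invariants of dg categories which convert exact sequences into triangles. Tabuada \cite{Tab} organized such invariants by means of two universal functors, the additive motive $\cu_a$ and the localizing motive $\cu_l$. His main theorem is the equivalence
\begin{equation}\label{eq:tab}
K^c(\rep(\ca,\cb))\simeq\Hom(\cu_a(\ca),\cu_a(\cb)),
\end{equation}
where $K^c$ is connective $K$-theory and $\ca$ is homotopically finitely presented.

Finiteness enters this theory twice: the source $\ca$ is finite, and the universal properties concern only invariants which commute with filtered colimits. Both conditions have since been relaxed. Cisinski--Tabuada \cite{CT1} \cite{CT2} and Blumberg--Gepner--Tabuada \cite{BGT} proved the analogue of \eqref{eq:tab} for $\cu_l$ and non-connective $K$-theory when $\ca$ is smooth and proper. Efimov \cite{Ef} proved that
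\begin{equation}\label{eq:ef}
\Omega^2K(\rep(\ca,\Calk_{\aleph_1}^2\cb))\simeq\Hom(\cu_l(\ca),\cu_l(\cb))
\end{equation}
for every countably presented $\ca$, where $\Calk_\kappa\cb=\Ind(\cb)^\kappa/\cb$ is the Calkin category. Using \eqref{eq:ef}, Ramzi--Sosnilo--Winges \cite[Theorem 6.1]{RSW} showed that every localizing invariant which commutes with $\aleph_1$-filtered colimits factors through $\cu_l$; see \cite[Theorem 4.26]{Ef} for a general base. To our knowledge these are the strongest results available.

One would like to drop the cardinality hypotheses altogether. In this article we show that this is impossible, and we determine exactly how far one can go. The base is any non-zero commutative ring $k$, and no axiom beyond ZFC is used.

Let $\lambda$ be an infinite cardinal. We call a dg category \emph{$\lambda$-presented} if it is a filtered colimit of at most $\lambda$ homotopically finitely presented ones. Let $\ca$ be $\lambda$-presented and let $\kappa>\lambda$ be regular.

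\begin{theorem}[\ref{thm:loc}]
If $\lambda<\aleph_\omega$, then for every dg category $\cb$ we have an equivalence of spectra
$$\colim_r\,\Omega^rK(\rep(\ca,\Calk_\kappa^r\cb))\stackrel{\sim}{\longrightarrow}\Hom(\cu_l(\ca),\cu_l(\cb)).$$
For every $\lambda\ge\aleph_\omega$ there are $\ca$ and $\cb$ for which this map is not surjective on $\pi_0$.
\end{theorem}

In the additive case the Calkin categories are replaced by a resolution of the source. A presentation of $\ca=\ca^0$ determines exact sequences $\ca^{j+1}\to\cp^j\to\ca^j$, in which $\cp^j$ is upper triangular. Let $Z^c_r(\ca,\cb)$ be the iterated fiber of
$$K^c\rep(\cp^0,\cb)\to\cdots\to K^c\rep(\cp^{r-1},\cb)\to K^c\rep(\ca^r,\cb).$$
Thus $Z_0^c(\ca,\cb)$ is the left hand side of \eqref{eq:tab}.

\begin{theorem}[\ref{thm:add}]
If $\lambda<\aleph_\omega$, then for every $\cb$ we have an equivalence
$$\colim_r Z^c_r(\ca,\cb)\stackrel{\sim}{\longrightarrow}\Hom(\cu_a(\ca),\cu_a(\cb)).$$
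This fails for every $\lambda\ge\aleph_\omega$.
\end{theorem}

The same threshold governs the universal property.

\begin{theorem}[\ref{thm:univ}]
Let $\kappa$ be a regular cardinal. All localizing invariants which commute with $\kappa$-filtered colimits factor through $\cu_l$ if and only if $\kappa<\aleph_\omega$.
\end{theorem}

The counterexample is explicit. Let $A$ be the commutative $k$-algebra freely generated by $\aleph_\omega$ idempotents. Its monomials define a motivic equivalence from a direct sum of copies of $k$ to $A$. We construct an accessible localizing invariant which does not invert it.

All three theorems come from one statement about $K$-theory and inverse limits. In section~\ref{stab} we attach to an inverse system $C$ of dg categories a spectrum $Z(C)$, which lies between $K(\lim C)$ and $\lim K(C)$. In sections~\ref{powers} and~\ref{limits} we use reduced powers to prove that $Z(C)\simeq\lim K(C)$ for systems of cardinality less than $\aleph_\omega$. In section~\ref{cube} we study a finite cube of dg categories built from a quiver of type $D$. In section~\ref{trace} we show, by a trace argument, that the first $r$ stages of $Z$ miss a basic $K$-theory class of this cube once its dimension is at least $18r^2$. In section~\ref{free}, Kuratowski's free set theorem \cite{Kur} locates such cubes, of every dimension, inside a system of cardinality $\aleph_\omega$. The theorems above are deduced in sections~\ref{corep} and~\ref{univ}, and section~\ref{end} lists some remaining questions.

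Several ideas come from elsewhere. The model for the threshold is the theorem of Goblot and Mitchell on the cohomological dimension of directed sets \cite{Gob} \cite{Mit}; it also appears in the theory of descendable ring maps \cite{Mat} \cite{Aoki}. The filters of section~\ref{powers} are good in the sense of Keisler \cite{Kei}. The rotation in section~\ref{cube} is a type $D$ analogue of the cyclic symmetry of Waldhausen's construction \cite{DK}. Section~\ref{trace} adapts Goodwillie's argument for the nil-invariance of periodic cyclic homology \cite{Goo}.

\section{Preliminaries}\label{pre}

\begin{notation}
We fix a non-zero commutative ring $k$. The proofs apply equally to a non-zero connective $\mathbb E_\infty$-ring, such as the sphere spectrum. We write $\dgcat$ for the $\infty$-category of small dg categories up to Morita equivalence, that is, of small idempotent complete $k$-linear stable $\infty$-categories. It is compactly generated by the subcategory $\dgcat_f$ of homotopically finitely presented objects. Limits and filtered colimits are computed on underlying $\infty$-categories. We write $\rep(\ca,\cb)$ for the dg category of $k$-linear exact functors and $\Hom$ for mapping spectra. Degrees are homological, and $[\Lambda]^{<\omega}$ is the poset of finite subsets of a set $\Lambda$.
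\end{notation}

A sequence $\ca'\to\ca\to\ca''$ is \emph{left exact} if $\ca'$ is the kernel of the second functor. It is \emph{exact} if moreover $\ca''$ is the idempotent completion of the Verdier quotient. An exact sequence is \emph{strict} if $\ca\to\ca''$ is essentially surjective, and \emph{split} if this functor has an adjoint.

A \emph{localizing invariant} is a functor from $\dgcat$ to a stable $\infty$-category which sends exact sequences to fiber sequences. No condition on colimits is implied. It is \emph{$\kappa$-finitary} if it commutes with $\kappa$-filtered colimits. A \emph{motivic equivalence} is a functor inverted by $\cu_l$.

For $\kappa$ uncountable and regular, $\Ind(\cb)^\kappa$ has countable sums. Every localizing invariant $E$ therefore vanishes on it, and $E(\Calk_\kappa\cb)\simeq\Sigma E(\cb)$. We use the following results.

\begin{itemize}
\item[(A)] Non-connective $K$-theory $K$ is localizing, and $K^c$ sends strict exact sequences to fiber sequences. Both commute with filtered colimits and with arbitrary products \cite{KW}.
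\item[(B)] The canonical map \eqref{eq:tab} is an equivalence for $\ca\in\dgcat_f$ and every $\cb$ \cite{Tab}. (The shift in \cite{Tab} is due to the indexing of the spectrum $K^c$.)
\item[(C)] The canonical map \eqref{eq:ef} is an equivalence for countably presented $\ca$ and every $\cb$. This is \cite[Theorem 0.4]{Ef}, and its relative version in section 4 of that paper.
\item[(D)] The functor $\cu_l$ is the localization of $\dgcat$ at the motivic equivalences \cite[Theorem 1.5 and Appendix B]{RSW}. Every functor $\ca\to\cb$ is the composite of a fully faithful functor and a split projection with kernel $\Ind(\ca)^{\aleph_1}$ \cite[\S2]{RSW}.
\end{itemize}

\begin{lemma}\label{lift}
An exact functor $p$ of stable $\infty$-categories is a Verdier quotient if and only if every morphism $p(x)\to y$ lifts to a morphism with source $x$. The dual statement also holds.
\end{lemma}

\begin{proof}
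Necessity is the calculus of fractions. Conversely, taking $x=0$ shows that $p$ is essentially surjective. Given $f:p(x)\to p(z)$, a lift $x\oplus z\to z'$ of $(f,\id)$ is a fraction representing $f$. The functor induced on the quotient by $\ker p$ is thus full and conservative, hence faithful.
\end{proof}

For a sequence $\cx_\bullet=(\cx'\to\cx\to\cx'')$ with zero composite, let $\tau(\cx_\bullet)$ be the cofiber of $K(\cx')\to\fib(K(\cx)\to K(\cx''))$.

\begin{lemma}\label{nine}
Let $\cx_\bullet\to\cy_\bullet\to\cw_\bullet$ be a $3\times3$ diagram with left exact rows and columns. If $\cy_\bullet$ is exact, then the map
$$\tau(\cx_\bullet)\longrightarrow\fib(\tau(\cy_\bullet)\to\tau(\cw_\bullet))\simeq\Omega\tau(\cw_\bullet)$$
is null. The same holds for $K^c$ if $\cy_\bullet$ is strict.
\end{lemma}

\begin{proof}
Let $\widetilde\cy\subset\cy$ be the preimage of $\cx''\subset\cy''$. Its image in $\cw$ lies in $\cw'$. We may therefore replace $\cy_\bullet$ and $\cw_\bullet$ by their subsequences $\cy'\to\widetilde\cy\to\cx''$ and $\cw'=\cw'\to0$, and our map factors through the one for the new diagram. Both subsequences are exact, and strict if $\cy_\bullet$ is, so $\tau$ vanishes on them.
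\end{proof}

\section{Stabilization of inverse limits}\label{stab}

Fix a set $\Lambda$ and put $I=[\Lambda]^{<\omega}$. A \emph{diagram} is a functor $C:I^{op}\to\dgcat$. We write $y|_T$ for the restriction of $y\in C_S$ to $T\subset S$. Exactness of sequences of diagrams is meant at each $S$.

A \emph{lax section} of $C$ is a section of the associated cartesian fibration: it consists of objects $x_T\in C_T$ and coherent morphisms $x_T\to x_{T'}|_T$ for $T\subset T'$. Let $G(C)_S$ be the dg category of lax sections over the subsets of $S$. The cartesian sections form a copy of $C_S$, whose inclusion has the left adjoint $x\mapsto x_S$. We obtain a split exact sequence of diagrams
\begin{equation}\label{eq:GQ}
C\longrightarrow G(C)\longrightarrow Q(C).
\end{equation}
Here $Q(C)_S$ identifies with the lax sections with $x_S=0$, that is, with the lax sections over the proper subsets of $S$. The limit $\lim G(C)$ consists of the lax sections over $I$.

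\begin{lemma}\label{Gexact}
The functor $G$ preserves exact sequences.
\end{lemma}

\begin{proof}
Let $C'\to C\to C''$ be exact, and let $\bar C_T\subset C''_T$ be the Verdier quotient before idempotent completion. It contains $x\oplus x[1]$ for every $x\in C''_T$, so lax sections of $\bar C$ are dense among those of $C''$. We lift a morphism $\bar x\to p(y)$ of lax sections of $\bar C$ by descending induction on $T$. At each step we have to lift a morphism from $\bar x_T$ to the image of a given object of $C_T$, namely a finite limit of objects $y_{T'}|_T$ and $x_{T'}|_T$. Lemma~\ref{lift} applies.
\end{proof}

Let $\Psi$ be a functor from diagrams to spectra, or to another cocomplete stable $\infty$-category, with $\Psi(0)=0$.

\begin{definition}
Put $Z_0\Psi=\Psi$ and
$$Z_{r+1}\Psi(C)=\fib\bigl(\Psi(GC)\to\Psi(QC)\to Z_r\Psi(QC)\bigr).$$
The sequence \eqref{eq:GQ} gives a map $Z_0\Psi\to Z_1\Psi$, and inductively maps $Z_r\Psi\to Z_{r+1}\Psi$. Their colimit is $Z_\infty\Psi$. We write $Z=Z_\infty(K\circ\lim)$ and $Z^c=Z_\infty(K^c\circ\lim)$.
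\end{definition}

The spectrum $Z_r\Psi(C)$ is a finite limit of zero objects, of the $\Psi(GQ^jC)$ for $j<r$, and of $\Psi(Q^rC)$. The construction is functorial in $\Psi$ and commutes with filtered colimits in $\Psi$. By induction,
\begin{equation}\label{eq:layers}
\cofib\bigl(Z_r\Psi(C)\to Z_{r+1}\Psi(C)\bigr)\simeq\Omega^r\cofib\bigl(\Psi(Q^rC)\to Z_1\Psi(Q^rC)\bigr).
\end{equation}
So $\Psi\simeq Z_r\Psi$ whenever $\Psi$ sends the sequences \eqref{eq:GQ} to fiber sequences. This is the case for $C\mapsto K(C_S)$ and for $C\mapsto\lim_SK(C_S)$. We get natural maps
\begin{equation}\label{eq:comp}
Z(C)\longrightarrow\lim_SK(C_S),\qquad Z^c(C)\longrightarrow\lim_SK^c(C_S).
\end{equation}

Let $C'\to C\to C''$ be exact. For $y\in C_S$, let $\ell y$ be the ind-object formed by the targets of the morphisms $y\to y'$ with cone in $C'_S$. It is the reflection of $y$ into the right orthogonal of $C'_S$ in $\Ind(C_S)$. We call the sequence \emph{flat} if $(\ell y)|_T\simeq\ell(y|_T)$ for all $y$ and $T\subset S$.

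\begin{proposition}\label{Zexact}
Suppose that $Q^rC'\to Q^rC\to Q^rC''$ is exact and flat for every $r\ge0$. Then $Z(C')\to Z(C)\to Z(C'')$ is a fiber sequence. The same holds for $Z^c$ if all these sequences are strict.
\end{proposition}

\begin{proof}
We first show that $\lim G$ sends a flat exact sequence to an exact sequence, and that it preserves strictness. With $\bar C$ as in lemma~\ref{Gexact}, it suffices to lift a morphism $p(x)\to\bar y$ of lax sections of $\bar C$ over $I$. We use induction on $|S|$.

Suppose that the lift is given on the proper subsets of $S$. An extension to $S$ is an object $y\in C_S$ together with a point of a space $\Xi(y)$. This space is a finite limit of mapping spaces $\mathsf{Map}_{C_T}(z,y|_T)$, where $T\subset S$ and the objects $z$ are already known. Choose any lift $y$ of $\bar y_S$. By flatness, $\colim_{y\to y'}\Xi(y')$ is the corresponding space for $\bar C$. The given point of that space therefore lifts to some $\Xi(y')$.

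Now let $\tau_r(C_\bullet)$ be defined like $\tau$, using $Z_r(K\circ\lim)$ in place of $K$. By the first step, $\tau_r(C_\bullet)\simeq\Omega^r\tau_0(Q^rC_\bullet)$. Lemma~\ref{nine}, applied to
$$\lim Q^rC_\bullet\to\lim GQ^rC_\bullet\to\lim Q^{r+1}C_\bullet,$$
shows that $\tau_r(C_\bullet)\to\tau_{r+1}(C_\bullet)$ is null. The colimit over $r$ vanishes.
\end{proof}

\section{Reduced powers}\label{powers}

An \emph{ideal} on a set $Y$ is a non-empty family of subsets closed under subsets and finite unions. Two ideals $\cj_0\subset\cj_1$ define an endofunctor of $\dgcat$,
$$\ca\longmapsto\ca^{\cj_1/\cj_0}=\colim_{U_1\in\cj_1,\ U_0\in\cj_0}\ca^{\,U_1\setminus U_0},$$
where the transition functors are extensions by zero and projections. We call it a \emph{power functor} of \emph{size} $|Y|$. The reduced power by a filter is an example. Three ideals $\cj_0\subset\cj_1\subset\cj_2$ give an \emph{ideal sequence}
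$$(-)^{\cj_1/\cj_0}\longrightarrow(-)^{\cj_2/\cj_0}\longrightarrow(-)^{\cj_2/\cj_1}.$$

\begin{remark}\label{powerfacts}
Products distribute over filtered colimits in $\dgcat$. Hence a composite of power functors on $Y$ and $Y'$ is a power functor on $Y\times Y'$, and composition on either side with a power functor preserves ideal sequences.

Power functors commute with finite limits and with the formation of arrow categories. Applied objectwise to diagrams, they therefore commute with $G$ and $Q$. A power functor of size less than a regular cardinal $\kappa$ commutes with $\kappa$-filtered colimits.

An ideal sequence applied to a diagram is strict exact, being a filtered colimit of product decompositions. It is also flat, since $\ell y$ is the system obtained from $y$ by deleting the coordinates in $U$, for $U\in\cj_1$.
\end{remark}

Define sets $Y_n$ with filters $\cf_n$ as follows. The set $Y_0$ is a point and $\cf_0=\{Y_0\}$. We put $Y_{n+1}=\omega_n\times Y_n$, and a subset belongs to $\cf_{n+1}$ if its fiber over $\alpha$ belongs to $\cf_n$ for all large $\alpha<\omega_n$. The reduced power $\sR_n$ by $\cf_n$ has size less than $\aleph_n$.

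\begin{lemma}\label{good}
Let $|\Lambda|<\aleph_n$ and let $f:[\Lambda]^{<\omega}\to\cf_n$ be a function. There are $U\in\cf_n$ and $a:U\to[\Lambda]^{<\omega}$ such that
\begin{itemize}
\item[(i)] $y\in f(T)$ whenever $y\in U$ and $T\subset a(y)$;
\item[(ii)] $\{y\in U: S\subset a(y)\}\in\cf_n$ for every $S\in[\Lambda]^{<\omega}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $n=0$ take $a=\Lambda$. To pass from $n$ to $n+1$, we may assume that $\Lambda=\omega_n$. For $\alpha<\omega_n$ let $b(\alpha)$ be the largest $\beta\le\alpha$ such that the fiber of $f(T)$ over $\alpha$ lies in $\cf_n$ for every finite $T\subset\beta$. Since $\omega_n$ is regular, $b(\alpha)$ is defined for all large $\alpha$ and tends to $\omega_n$. On the fiber over such an $\alpha$, apply the induction hypothesis to the set $b(\alpha)$.
\end{proof}

\begin{lemma}\label{paths}
There are functions $F_\alpha:Y_n\to[\alpha]^{<\omega}$, for $\alpha<\omega_n$, such that whenever $\beta<\alpha$ we have
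\begin{equation}\label{eq:coh}
F_\alpha(y)\cap(\beta+1)=F_\beta(y)\cup\{\beta\}
\end{equation}
for $\cf_n$-almost all $y$.
\end{lemma}

\begin{proof}
Suppose that $F_\beta$ is defined for $\beta<\alpha$. For finite $T\subset\alpha$, let $f(T)$ be the set of $y$ at which \eqref{eq:coh} holds for all pairs in $T$. Lemma~\ref{good} gives a function $a$. Put $F_\alpha(y)=F_\mu(y)\cup\{\mu\}$ with $\mu=\max a(y)$, and $F_\alpha(y)=\emptyset$ where $a$ is empty or undefined. Then \eqref{eq:coh} holds for every $\beta\in a(y)$.
\end{proof}

Consider the $\infty$-category of power functors and natural transformations. We call a functor $D$ from it to spectra \emph{exact} if it sends ideal sequences to fiber sequences. Such a $D$ preserves finite products, so it takes direct sums of natural transformations to sums of maps.

\begin{proposition}\label{conservative}
Let $D$ be exact. If $D(\sR_n\sP)=0$ for every power functor $\sP$ of size less than $\aleph_n$, then $D(\id)=0$.
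\end{proposition}

\begin{proof}
The case $n=0$ is trivial. Assume the statement for $n$, and let $D$ satisfy the hypothesis for $n+1$. Put $\kappa=\omega_n$. Let $\sT$ be the reduced power by the filter of tails of $\kappa$, so that $\sR_{n+1}=\sT\sR_n$. Applying the induction hypothesis to $D(\sT\circ-\circ\sP)$ gives
\begin{equation}\label{eq:tails}
D(\sT\sP)=0\quad\text{for every $\sP$ of size at most }\kappa.
\end{equation}

Put $\sV^0=(-)^\kappa$ and $\sV^1=(-)^{\kappa\times\kappa}$. For $\alpha<\kappa$ let $\sB^0_\alpha=(-)^\alpha$ and $\sB^1_\alpha=(-)^{\alpha\times\kappa}$, and let $\sB^j=\colim_\alpha\sB^j_\alpha\subset\sV^j$. The quotients $\sV^j/\sB^j$ are $\sT$ and $\sT\sV^0$. Define $d_0,d_1:\sV^0\to\sV^1$ by
$$d_0(x)_{\beta,\eta}=x_\beta,\qquad d_1(x)_{\beta,\eta}=x_{\beta+\eta}.$$
They send $\sB^0_\alpha$ to $\sB^1_\alpha$. For any exact $D'$, define an exact functor $D'^+$ by the equalizer
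$$D'^+(\sP)=\mathrm{eq}\bigl(D'(\sP\sB^0)\rightrightarrows D'(\sP\sB^1)\bigr).$$
The coordinate $\ev_0:\sB^0\to\id$ gives a map $\epsilon:D'^+\to D'$. We establish two properties of this map.

\smallskip
(1) \emph{If $D'$ satisfies \eqref{eq:tails}, then so does $D'^+$, and $\epsilon$ has a section at $\id$.}

The first assertion is clear. For the second, \eqref{eq:tails} gives $D'(\sB^j)\simeq D'(\sV^j)$. The diagonal $\id\to\sV^0$ equalizes $d_0$ and $d_1$, and is a section of $\ev_0$.

\smallskip
(2) \emph{The map $\epsilon$ is null at $\sR_n\sP$ whenever $\sP$ has size less than $\kappa$.}

For $0<\alpha<\kappa$ and $y\in Y_n$, list $F_\alpha(y)\cup\{\alpha\}$ as $\beta_0<\dots<\beta_l$. Let $U_\alpha(y)\subset\alpha\times\kappa$ be the set of pairs $(\beta_i,\eta_i)$ with $i<l$ and $\beta_i+\eta_i=\beta_{i+1}$. By lemma~\ref{paths}, $\beta_0=0$ for almost all $y$. Likewise, if $0<\beta<\alpha$, then $U_\alpha(y)\cap(\beta\times\kappa)=U_\beta(y)$ for almost all $y$.

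A finite set over $\alpha\times\kappa$ defines a natural transformation $\sB^1_\alpha\to\id$, the direct sum of the corresponding coordinates. This is compatible with restriction to smaller $\alpha$. The family $(U_\alpha)$ is an element of the set $\lim_\alpha\sR_n([\alpha\times\kappa]^{<\omega})$, so it defines a natural transformation
$$g:\sR_n\sP\sB^1\simeq\colim_\alpha\sR_n\sP\sB^1_\alpha\longrightarrow\sR_n\sP.$$
In the same way $gd_0$ is defined by the subsets $\{\beta_0,\dots,\beta_{l-1}\}$ of $\alpha$. The composite $gd_1$ is defined by $\{\beta_1,\dots,\beta_{l-1}\}$, because the coordinate $\beta_l=\alpha$ vanishes on $\sB^0_\alpha$. Subsets have no automorphisms over $\alpha$, so there is no coherence to check, and $gd_0\simeq\ev_0\oplus gd_1$. Thus $D'(\ev_0)$ factors through $D'(d_0)-D'(d_1)$, which gives (2).

\smallskip
Let $D_\infty$ be the limit of the tower $\cdots\to D^{++}\to D^+\to D$. It is exact, and by (2) it vanishes on $\sR_n\sP$ for every $\sP$ of size less than $\aleph_n$. The induction hypothesis gives $D_\infty(\id)=0$. By (1), $\pi_*D_\infty(\id)\to\pi_*D(\id)$ is surjective. Hence $D(\id)=0$.
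\end{proof}

\section{Inverse limits below $\aleph_\omega$}\label{limits}

Let $C$ be a diagram on $I=[\Lambda]^{<\omega}$.

\begin{proposition}\label{saturated}
If $|\Lambda|<\aleph_n$, then $K(\lim_S\sR_nC_S)\to\lim_SK(\sR_nC_S)$ is an equivalence. The same holds for $K^c$.
\end{proposition}

\begin{proof}
For an order-reversing $f:I\to\cf_n$ and $y\in Y_n$, the set $I^f_y=\{T:y\in f(T)\}$ is closed under subsets. The functions $f$ form a filtered poset under reverse inclusion. For a functor $V$ from $I^{op}$ to a compactly generated $\infty$-category, we claim that the natural map
\begin{equation}\label{eq:dist}
\colim_f\prod_{y\in Y_n}\lim_{I^f_y}V\longrightarrow\lim_S\sR_nV_S
\end{equation}
is an equivalence.

By mapping compact objects into $V$ we reduce to spaces. Represent $V$ by a Reedy fibrant diagram of Kan complexes. Its strict reduced power is again Reedy fibrant, as are its restrictions to the $I_y^f$. All limits in \eqref{eq:dist} can then be taken strictly, which reduces the claim to sets. For sets, choose representatives of the components of an element on the right. For each $S$, the finitely many representatives indexed by subsets of $S$ are defined and compatible on some $f(S)\in\cf_n$, and we can take $f$ order-reversing. This gives surjectivity, and the same argument gives injectivity.

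By lemma~\ref{good}, the functions $f$ for which every $I^f_y$ is empty or has a largest element are cofinal. For these, $K$ commutes with $\prod_y\lim_{I^f_y}$ by (A). Now compare \eqref{eq:dist} for $V=C$ and for $V=K(C)$.
\end{proof}

\begin{theorem}\label{thm:lim}
If $|\Lambda|<\aleph_\omega$, then both maps \eqref{eq:comp} are equivalences for every diagram $C$.
\end{theorem}

\begin{proof}
Choose $n$ with $|\Lambda|<\aleph_n$. For a power functor $\sP$, put
$$D(\sP)=\fib\bigl(Z(\sP C)\to\lim_SK(\sP C_S)\bigr).$$
By remark~\ref{powerfacts} and proposition~\ref{Zexact}, $D$ is exact. The diagrams $GQ^j(\sR_n\sP C)$ and $Q^j(\sR_n\sP C)$ are all of the form $\sR_nC'$. On these, $K\circ\lim$ and $\lim\circ K$ agree by proposition~\ref{saturated}. Hence $D(\sR_n\sP)=0$, and proposition~\ref{conservative} gives $D(\id)=0$. The proof for $K^c$ is identical.
\end{proof}

\section{A cube of dg categories}\label{cube}

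Let $X$ be the diagram $X_S=\perf(k)^{\{0,1\}^S}$, whose restriction functors take direct sums along the fibers of $\{0,1\}^S\to\{0,1\}^T$. Fix a finite set $S$ with $m\ge1$ elements. For any diagram $C$ put
$$\Gamma(C)=\{x\in C_S: x|_T=0\text{ for all }T\subsetneq S\}.$$
Put $\cc_r=Q^r(X)_S$ and $\cn_r=\Gamma(Q^rX)$. Note that $\cn_0=0$. Applying $\Gamma$ to the sequence \eqref{eq:GQ} for $Q^rX$ gives a left exact sequence
$$\cn_r\longrightarrow\cc_r\stackrel{\Phi_r}{\longrightarrow}\cn_{r+1}.$$
A lax section vanishes in $Q(C)_T$ exactly when it is cartesian over the subsets of $T$. Therefore
\begin{equation}\label{eq:Nlim}
\cn_{r+1}\simeq\lim_{T\subsetneq S}Q^r(X)_T,
\end{equation}
and $\Phi_r$ is restriction, up to a shift. We will measure how far $\Phi_r$ is from being a quotient functor when $m$ is large. In the rest of this section $k$ is a field.

\subsection*{One coordinate}
Fix $r\ge1$ and put $h=r+1$. Let $\ce$ be the dg category of diagrams
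$$V_r\to V_{r-1}\to\cdots\to V_1\to V_0=V'\oplus V''$$
in $\perf(k)$. For $1\le j\le r$ let $n_j$ be the object with $V_j=k$ and all other terms zero. Let $n_0$ be the object with $V_r=\dots=V_1=V'=V''=k$, identity maps, and the diagonal as last map. Then
$$\Hom(n_0,V)=V_r,\qquad\Hom(n_j,V)=\fib(V_j\to V_{j-1})\quad(1\le j\le r).$$
So among $n_0,\dots,n_r$ the only non-zero morphism complexes are
\begin{equation}\label{eq:homs}
\Hom(n_j,n_j)=k,\qquad\Hom(n_{j+1},n_j)=k[-1],\qquad\Hom(n_0,n_r)=k.
\end{equation}
These objects generate $\ce$ as a thick subcategory. Extend the notation to all $j\in\mathbb Z$ by $n_{j+h}=n_j[1]$. Then $\Hom(n_{j+1},n_j)=k[-1]$ for all $j$.

For $0\le j\le r$ consider the fiber sequence of functors $N_j\to\id\to L_j$, where $N_j=n_j\otimes\Hom(n_j,-)$. The functor $L_j$ is the reflection onto $n_j^\perp$. By \eqref{eq:homs}, the object $L_jn_i$ is zero if $i\equiv j\pmod h$. If $i+1\equiv j$ it sits in a triangle $n_i\to L_jn_i\to n_{i+1}$. Otherwise it is $n_i$.

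For $J\subset[r]=\{1,\dots,r\}$, let $M_J$ be the composite of the $L_j$ with $j\in J$, the largest index acting first. Put
$$\theta_J=\cofib(N_0\to\id\to M_J),\qquad\theta=\theta_{[r]}.$$

\begin{lemma}\label{rotation}
We have $\theta(n_i)\simeq n_{i+1}$ for all $i$. If $\emptyset\ne J\ne[r]$, there is $j\in[r]$ such that either $\theta_J(n_j)=0$ or $\theta_J$ takes values in $n_j^\perp$.
\end{lemma}

\begin{proof}
Write $M=M_{[r]}$. We have $Mn_r=0$ and $N_0n_r=n_0$, so $\theta n_r=n_0[1]=n_{r+1}$. For $1\le i<r$ we have $N_0n_i=0$ and $Mn_i=L_1\cdots L_i(L_{i+1}n_i)=n_{i+1}$. Finally $Mn_0=L_1n_0$ and $N_0n_0=n_0$, so $\theta n_0=n_1$.

Suppose that $J$ contains some $j<r$ with $j+1\notin J$. Then both $M_J$ and $N_0$ kill $n_j$. Otherwise $J=\{j,\dots,r\}$ with $j\ge2$. In that case both $M_J$ and $N_0$ take values in $n_j^\perp$.
\end{proof}

\subsection*{All coordinates}
The diagram $X$ is the external tensor power of the arrow $\oplus:\perf(k)^2\to\perf(k)$. Lax sections over a product of posets can be formed one factor at a time. Hence $G^r(X)_T=\ce^{\otimes T}$, and restriction applies $V\mapsto V_r$ in the omitted coordinates. Restriction has a fully faithful left adjoint, which inserts $n_0$ in those coordinates.

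The $j$th inclusion $G^{r-1}(X)_T\subset G^r(X)_T$ has image $(n_j^\perp)^{\otimes T}$. By lemma~\ref{Gexact} and induction, $Q^r(X)_T$ is the quotient of $\ce^{\otimes T}$ by these $r$ subcategories.

The kernel of $L_j^{\otimes T}$ is generated by the tensors having a factor $n_j$. Since $L_jn_{j'}=n_{j'}$ for $1\le j<j'\le r$, the functor $\fib(\id\to L_j^{\otimes T})$ preserves $\ker L_{j'}^{\otimes T}$. It follows that the total fiber
$$\tfib_{J\subset[r]}M_J^{\otimes T}=\fib(\id\to L_1^{\otimes T})\circ\cdots\circ\fib(\id\to L_r^{\otimes T})$$
is the coreflection onto $\bigcap_j\ker L_j^{\otimes T}$. We identify $Q^r(X)_T$ with this subcategory, and the quotient functor with this coreflection.

In particular $\cc_r\subset\ce^{\otimes S}$. The left adjoint of restriction embeds $Q^r(X)_T$ in $\cc_r$, and the coreflection of $\ce^{\otimes S}$ onto its image is
\begin{equation}\label{eq:RT}
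R_T=\tfib_{J\subset[r]}\bigl(M_J^{\otimes T}\otimes N_0^{\otimes(S\setminus T)}\bigr).
\end{equation}
The map $N_0\to M_J$ makes this formula functorial in $T$, compatibly with the maps to the identity. Such a functoriality is unique, because the $R_T$ are coreflections. We write $R=R_S$.

For $t\in\mathbb Z$ let $\ct_t\subset\ce^{\otimes S}$ be the closure, under extensions and retracts, of the objects $\bigotimes_{i\in S}n_{w_i}$ with $\sum w_i\ge t$. We have $\ct_t[1]=\ct_{t+h}$, and every object lies in some $\ct_t$. Up to shift there are only finitely many of these tensors. So for every $y$ there is a constant $c(y)$ such that
\begin{equation}\label{eq:bounded}
\pi_i\Hom(z,y)=0\quad\text{for }z\in\ct_t\text{ and }i>c(y)-t/h.
\end{equation}
For $r=0$ we put $h=1$, $\ce=\perf(k)^2$ and $n_j=(k,k)[j]$, and we define $\ct_t$ in the same way.

\begin{proposition}\label{triangle}
For each $r\ge0$ there are a fiber sequence $\Theta\to\Pi\to\Pi_0$ of endofunctors of $\cc_r$ and a map $\id\to\Pi$, with fiber $\Delta$, such that:
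\begin{itemize}
\item[(a)] $\Hom(\Phi_rx,\Phi_ry)\simeq\Hom(\Delta x,y)$, naturally and under $\Hom(x,y)$. In particular $x\simeq\Pi x$ for $x\in\cn_r$.
\item[(b)] $\Pi_0$ takes values in $\Phi_{r-1}(\cc_{r-1})\subset\cn_r$. It is zero if $r=0$.
\item[(c)] $\Theta$ sends $\cc_r\cap\ct_t$ to $\ct_{t+m-2rh}$, and $\Pi_0$ sends it to $\ct_{t-rh}$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $r\ge1$. Put $\Delta=\colim_{T\subsetneq S}R_T$ on $\cc_r$, and let $\Pi$ be the cofiber of $\Delta\to\id$. Then (a) follows from \eqref{eq:Nlim}.

The functor $\Pi$ is the total cofiber of the cube $T\mapsto R_T$, and $\Pi=R\Pi$. By \eqref{eq:RT},
$$\Pi\simeq\tfib_{J\subset[r]}R\,\theta_J^{\otimes S}\quad\text{on }\cc_r.$$
If $\theta_J(n_j)=0$, then $\theta_J^{\otimes S}$ kills $\cc_r\subset\ker L_j^{\otimes S}$. If $\theta_J$ takes values in $n_j^\perp$, then $R\theta_J^{\otimes S}=0$. By lemma~\ref{rotation} only $J=\emptyset$ and $J=[r]$ contribute. This gives the fiber sequence, with
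$$\Theta=R\,\theta^{\otimes S}[-r],\qquad\Pi_0=R\,L_0^{\otimes S}.$$

The object $L_0^{\otimes S}x$ restricts to zero on every proper subset, so it lies in $\Gamma(G^rX)$. The quotient map $G^rX\to Q^rX$ factors through $GQ^{r-1}X$, and $\Gamma(GQ^{r-1}X)=\cc_{r-1}$. This gives (b).

Each $L_j^{\otimes S}$ preserves $\ct_t$, so $R$ sends $\ct_t$ to $\ct_{t-rh}$. By lemma~\ref{rotation}, $\theta^{\otimes S}$ sends $\ct_t$ to $\ct_{t+m}$. This gives (c).

For $r=0$, let $N_0=n_0\otimes\Hom(n_0,-)$ and $R_T=\id^{\otimes T}\otimes N_0^{\otimes(S\setminus T)}$. This is restriction to $T$ followed by its left adjoint, so (a) holds as before. Here $\Pi=\cofib(N_0\to\id)^{\otimes S}$, and $\cofib(N_0\to\id)$ sends $n_0$ to $n_1$. Take $\Theta=\Pi$.
\end{proof}

\begin{lemma}\label{generation}
If $r\ge1$ and $m>2rh$, then the image of $\Phi_{r-1}$ generates $\cn_r$ as a thick subcategory.
\end{lemma}

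\begin{proof}
For $x\in\cn_r$ we have a triangle $\Theta x\to x\to\Pi_0x$, so $\Theta x\in\cn_r$. Iterating, we get maps $\Theta^nx\to x$ whose cones are finite extensions of objects in the image of $\Phi_{r-1}$. By (c) and \eqref{eq:bounded} these maps are zero for large $n$. Then $x$ is a retract of the cone.
\end{proof}

Let $\bar\cc_r$ be the quotient of $\cc_r$ by $\cn_r$.

\begin{lemma}\label{quotient}
Let $m>2rh$. The estimate \eqref{eq:bounded} holds for $\Hom_{\bar\cc_r}(z,y)$, where $z,y\in\cc_r$, after enlarging $c(y)$.
\end{lemma}

\begin{proof}
Let $z\in\cc_r\cap\ct_t$ and let $z_n=\cofib(\Theta^nz\to\Pi^nz)$. This is an extension of the objects $\Pi^a\Pi_0\Theta^bz\simeq\Pi_0\Theta^bz$ with $a+b=n-1$. Hence $z_n\in\cn_r\cap\ct_{t-rh}$.

Any morphism $z\to w$ with $w\in\cn_r$ factors through $\Pi^nz\to\Pi^nw\simeq w$. For large $n$ the composite $\Theta^nz\to w$ vanishes, so $z\to w$ factors through $z_n$. Consequently every fraction $z\leftarrow z'\to y[-i]$ can be refined to one with $z'=\fib(z\to z_n)$, which lies in $\ct_{t-rh-h}$. Apply \eqref{eq:bounded} to $z'$.
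\end{proof}

Consider the $\bar\cc_r$-bimodule
$$W(x,y)=\cofib\bigl(\Hom_{\bar\cc_r}(x,y)\to\Hom(\Phi_rx,\Phi_ry)\bigr).$$

\begin{proposition}\label{slope}
Let $m>2rh$. There is a constant $c$ such that, for all $n\ge1$, the Hochschild homology $\HH(\bar\cc_r/k,(\Sigma W)^{\otimes n})$ lies in degrees at most $c-n(m/h-2h)$.
\end{proposition}

\begin{proof}
By (a), $\Delta x$ is left orthogonal to $\cn_r$. Therefore
$$\Hom(\Phi_rx,\Phi_ry)\simeq\Hom_{\bar\cc_r}(\Delta x,y),$$
and $W(x,y)\simeq\Sigma\Hom_{\bar\cc_r}(\Pi x,y)$. By (b) we may replace $\Pi$ by $\Theta$ here. The Yoneda lemma now gives
$$(\Sigma W)^{\otimes n}(x,y)\simeq\Sigma^{2n}\Hom_{\bar\cc_r}(\Theta^nx,y).$$
By (c) and lemma~\ref{quotient}, for fixed $x$ and $y$ this lies in degrees at most
$$c(x,y)+2n-n(m-2rh)/h=c(x,y)-n(m/h-2h).$$

The dg category $\bar\cc_r$ is smooth, being a quotient of $\ce^{\otimes S}$. So its Hochschild homology with coefficients in a bimodule $V$ is a retract of a finite extension of shifts of complexes $V(x,y)$, where the pairs $(x,y)$ and the shifts do not depend on $V$. The bound follows.
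\end{proof}

\section{The trace obstruction}\label{trace}

We keep the notation of section~\ref{cube}, with $k$ again arbitrary. The inclusion $\Gamma(C)\subset C_S$ induces a homomorphism
$$v:\pi_0Z_r(K\circ\Gamma)(X)\longrightarrow K_0(X_S)=K_0(k)^{\{0,1\}^S}.$$

\begin{theorem}\label{thm:cube}
Let $r\ge1$ and $m\ge18r^2$. No element of the image of $v$ has a coordinate equal to $[k]$.
\end{theorem}

\begin{proof}
Suppose that there is such an element. The source and target of $v$ are functorial in $k$ and commute with filtered colimits of rings. We may therefore assume that $k$ is a finitely generated ring, and then that it is a finite field. Restricting scalars, we get a non-zero element in the image of $v$ for $k=\Fp$. So it suffices to prove that $v=0$ when $k=\Fp$.

By \cite[\S IV.4]{NS}, there is an $S^1$-equivariant map of commutative ring spectra $\mathbb Z\to\THH(\Fp)$, and
$$\pi_*\THH(\Fp)=\Fp[\sigma],\qquad\pi_*\THH(\Fp)^{hS^1}=\mathbb Z_p[u,\sigma]/(u\sigma-p).$$
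Here $\sigma$ has degree $2$, and $u$ is the image of the generator of $\pi_{-2}\mathbb Z^{hS^1}$. For $a\ge0$ put $H_a=\THH(-)/\sigma^{a+1}$. This is a localizing invariant with values in $\THH(\Fp)$-modules with circle action. It is an extension of the $\HH(-/\Fp)[2i]$ for $0\le i\le a$. For $t\ge0$ we have
\begin{equation}\label{eq:point}
\pi_{-2t}H_a(\Fp)^{hS^1}=\mathbb Z/p^{a+1}\cdot u^t.
\end{equation}

By \eqref{eq:layers} and $\cn_0=0$, the object $Z_r(H_a\circ\Gamma)(X)$ has a filtration with $r$ layers
$$P_j=\Omega^{j+1}\cofib\bigl(H_a(\bar\cc_j)\to H_a(\cn_{j+1})\bigr),\qquad0\le j<r.$$
By lemma~\ref{generation}, the functor $\bar\cc_j\to\cn_{j+1}$ sends a generator to a generator. It is thus induced by a map of algebras $A\to A'$, whose cofiber is the bimodule $W$.

Filter $A'$ by putting $A$ in filtration $0$ and all of $A'$ in filtration $1$. The associated graded algebra is the trivial square zero extension $A\oplus W$. We obtain an exhaustive increasing filtration of $\THH(A')$, starting with $\THH(A)$, whose associated graded is $\THH(A\oplus W)$; see \cite{Brun} \cite[\S3]{AMMN}. By \cite{Hes} \cite[Proposition 4.5.1]{Ras}, the piece of weight $n\ge1$ is
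$$\Sigma^{-1}S^1_+\wedge_{C_n}\THH(A,(\Sigma W)^{\otimes_An}),$$
and the same formula holds for $\HH(-/\Fp)$. Hence $P_j$ has an exhaustive filtration with $\mathrm{Fil}_0=0$ and the following two properties.

\smallskip
(1) \emph{The piece $\mathrm{gr}_nP_j$ lies in degrees at most $c+2a-16rn$, with $c$ independent of $a$, $n$ and $j$.}

This follows from proposition~\ref{slope}, since $m/(j+1)-2(j+1)\ge16r$.

\smallskip
(2) \emph{The element $(nu)^2$ annihilates $\pi_*(\mathrm{gr}_nP_j)^{hS^1}$.}

Let $V$ be a $\mathbb Z$-module with circle action whose underlying spectrum is induced from $C_n$. Then $(\mathbb Z\otimes V)^{hS^1}$ is a module over $\mathbb Z^{hC_n}$, in which $nu=0$. The linear map $\mathbb Z\otimes V\to V$ has an equivariant section as a map of spectra, so $nu$ annihilates $\pi_*V^{hS^1}$. Finally, $\mathrm{gr}_nP_j$ is the cofiber of a map between two such modules.

\smallskip
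Take $a\ge c$ and $n=\lfloor a/4r\rfloor$. By (1), $P_j/\mathrm{Fil}_n$ lies in degrees less than $-a$, and so do its homotopy fixed points. Every element of $\pi_{-2t}P_j^{hS^1}$ with $0\le t\le a/2$ therefore comes from $\mathrm{Fil}_n$. By (2), it is annihilated by $(n!\,u^n)^2$. Since $2rn\le a/2$, we can apply this to the $r$ layers in turn. We find that $(n!\,u^n)^{2r}$ annihilates $\pi_0Z_r(H_a\circ\Gamma)(X)^{hS^1}$.

Let $e\in\mathbb Z$ be a coordinate of an element in the image of $v$. The trace $K\to H_a^{hS^1}$ and \eqref{eq:point} show that $p^{a+1}$ divides $(n!)^{2r}e$. The $p$-adic valuation of $(n!)^{2r}$ is at most $2rn\le a/2$. So the valuation of $e$ exceeds $a/2$ for all large $a$, and $e=0$.
\end{proof}

\section{Free sets}\label{free}

Let $I=[\Lambda]^{<\omega}$. For $S\in I$ put $A_S=\bigotimes_{i\in S}(k\times k)$, and let $\ca_\Lambda=\colim_S\perf(A_S)$. For every $\cb$ we have $\rep(\perf(A_S),\cb)=X_S\otimes\cb$, compatibly with restriction. In particular the identity of $\ca_\Lambda$ is an object $\iota$ of $\lim(X\otimes\ca_\Lambda)$.

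Let $e_S\in A_S$ be the product of the idempotents $(0,1)$. Let $\cb_\Lambda=\bigoplus_{S\in I}\perf(k)$, with generators $b_S$, and let
$$\nu:\cb_\Lambda\longrightarrow\ca_\Lambda$$
send $b_S$ to the image of $e_S$. It is the colimit of the functors
$$\bigoplus_{T\subset S}\perf(k)\longrightarrow\perf(A_S),$$
which are given by unitriangular matrices. Hence $\cu_a(\nu)$ and $\cu_l(\nu)$ are invertible.

Let $\xi_S\in K_0(X_S\otimes\cb_\Lambda)$ be the class with $\nu(\xi_S)=[\iota_S]$. Its coordinate at $(1,\dots,1)\in\{0,1\}^S$ is $[b_S]$.

\begin{proposition}\label{noclass}
If $|\Lambda|\ge\aleph_\omega$, then no element of $\pi_0Z(X\otimes\cb_\Lambda)$ maps to $\xi_S$ for every $S$.
\end{proposition}

\begin{proof}
Suppose that $x$ is such an element. It comes from a stage $Z_r$ with $r\ge1$. Tensoring with $\cb_\Lambda$ commutes with $G$ and $Q$. So $x\in\pi_0Z_r\Psi(X)$, where $\Psi(C)=K(\lim(C\otimes\cb_\Lambda))$.

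Since $C_T\otimes\cb_\Lambda=\bigoplus_IC_T$, each object of this category has a finite support in $I$. For an order-preserving $f:I\to[I]^{<\omega}$, let $\Gamma^f(C)\subset\lim(C\otimes\cb_\Lambda)$ consist of the objects whose component at $T$ has support in $f(T)$, for every $T$. These subcategories are functorial in $C$ and form a filtered exhaustion. Hence $x$ comes from $\pi_0Z_r(K\circ\Gamma^f)(X)$ for some $f$.

Kuratowski's theorem \cite{Kur} states the following. If $|\Lambda|\ge\aleph_{m-1}$ and $g$ assigns a finite subset of $\Lambda$ to each subset with $m-1$ elements, then there is a set $S$ with $m$ elements such that $i\notin g(S\setminus\{i\})$ for all $i\in S$. Apply it with $m=18r^2$, taking for $g(T)$ the union of the members of $f(T)$. We obtain $S$ such that $S\notin f(T)$ for every $T\subsetneq S$.

For this $S$, take the component at $S$ and project it to the summand indexed by $S$. This defines a natural functor $\Gamma^f(C)\to\Gamma(C)$. The image of $x$ under it is an element of $\pi_0Z_r(K\circ\Gamma)(X)$, whose image under $v$ has the coordinate $[k]$ at $(1,\dots,1)$. This contradicts theorem~\ref{thm:cube}.
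\end{proof}

\begin{theorem}\label{thm:exotic}
The functor $E_\Lambda(\cb)=Z(X\otimes\cb)$ is a localizing invariant. If $|\Lambda|\ge\aleph_\omega$, it is $|\Lambda|^+$-finitary and does not invert the motivic equivalence $\nu$.
\end{theorem}

\begin{proof}
An exact sequence $\cb'\to\cb\to\cb''$ remains exact after tensoring with $Q^rX$. The result is flat, because the reflection $\ell$ acts on the second tensor factor and restriction acts on the first. So $E_\Lambda$ is localizing by proposition~\ref{Zexact}. It is $|\Lambda|^+$-finitary because limits over $I$ commute with $|\Lambda|^+$-filtered colimits. By proposition~\ref{noclass}, the class of $\iota$ in $\pi_0E_\Lambda(\ca_\Lambda)$ is not in the image of $\nu$.
\end{proof}

\begin{remark}
Since $\nu$ induces an equivalence on each $K(X_S\otimes-)$, the family $(\xi_S)$ comes from $\pi_0\lim_SK(X_S\otimes\cb_\Lambda)$. The bound in theorem~\ref{thm:lim} is therefore optimal.
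\end{remark}

\section{Co-representability}\label{corep}

Let $\ca$ be $\lambda$-presented. A directed set of cardinality at most $\lambda$ receives a cofinal map from $I=[\lambda]^{<\omega}$. We may thus write $\ca=\colim_{S\in I}\ca_S$ with $\ca_S\in\dgcat_f$.

Let $\cp_S$ be the upper triangular dg category with diagonal blocks $\ca_T$, for $T\subset S$, and gluing bimodules given by the transition functors. It co-represents the functor $\cb\mapsto G(\rep(\ca_\bullet,\cb))_S$. The projection $\cp_S\to\ca_S$ has a fully faithful right adjoint, so its kernel $\ca^1_S$ co-represents $\cb\mapsto Q(\rep(\ca_\bullet,\cb))_S$. Both $\cp_S$ and $\ca_S^1$ belong to $\dgcat_f$.

Iterating, and passing to the colimit over $S$, we obtain exact sequences of $\lambda$-presented dg categories
\begin{equation}\label{eq:res}
\ca^{j+1}\longrightarrow\cp^j\longrightarrow\ca^j,\qquad\ca^0=\ca,
\end{equation}
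such that
$$\rep(\ca^j,\cb)=\lim Q^j\rep(\ca_\bullet,\cb),\qquad\rep(\cp^j,\cb)=\lim GQ^j\rep(\ca_\bullet,\cb).$$
The spectrum $Z_r^c(\ca,\cb)$ of the introduction is $Z_r(K^c\circ\lim)(\rep(\ca_\bullet,\cb))$.

\begin{theorem}\label{thm:add}
If $\lambda<\aleph_\omega$, then for every $\cb$ we have a natural equivalence
$$\colim_rZ^c_r(\ca,\cb)\stackrel{\sim}{\longrightarrow}\Hom(\cu_a(\ca),\cu_a(\cb)).$$
If $\lambda\ge\aleph_\omega$, this map is not surjective on $\pi_0$ for $\ca=\ca_\lambda$ and $\cb=\cb_\lambda$.
\end{theorem}

\begin{proof}
By (B), the target is $\lim_SK^c\rep(\ca_S,\cb)$. The map is the second one in \eqref{eq:comp}, and theorem~\ref{thm:lim} gives the first assertion. For the second, a preimage of $\cu_a(\nu)^{-1}$ would map to $\xi_S$ for every $S$. Its image under $Z^c\to Z$ would contradict proposition~\ref{noclass}.
\end{proof}

\begin{remark}
The stages $r>0$ are needed already for $\lambda=\aleph_0$. A functor $\ca_\lambda\to\cb_\lambda$ lands in finitely many summands, so $\cu_a(\nu)^{-1}$ does not come from $K_0\rep(\ca_\lambda,\cb_\lambda)$.
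\end{remark}

Fix a regular cardinal $\kappa>\lambda$. The dg category $\rep(\ca,\Ind(\cb)^\kappa)$ has countable sums, so its $K$-theory vanishes. This gives a map $K\rep(\ca,\cb)\to\Omega K\rep(\ca,\Calk_\kappa\cb)$. Put
$$H(\ca,\cb)=\colim_r\,\Omega^rK\rep(\ca,\Calk_\kappa^r\cb).$$
The canonical maps from $K\rep(\ca,-)$ to $\Hom(\cu_l(\ca),\cu_l(-))$ induce a map
\begin{equation}\label{eq:H}
H(\ca,\cb)\longrightarrow\Hom(\cu_l(\ca),\cu_l(\cb)).
\end{equation}

\begin{lemma}\label{Hexact}
The functor $H(-,\cb)$ sends exact sequences of $\lambda$-presented dg categories to fiber sequences.
\end{lemma}

\begin{proof}
Let $\ca'\to\ca\to\ca''$ be such a sequence. Map it into $\cb\to\Ind(\cb)^\kappa\to\Calk_\kappa\cb$. We get a $3\times3$ diagram with left exact rows and columns.

Each object of $\ca$ defines a $\kappa$-compact $\ca'$-module. Left Kan extension along $\ca'\subset\ca$ therefore preserves functors with values in $\Ind(\cb)^\kappa$, and the middle row is split exact. By lemma~\ref{nine}, the transition map in the definition of $H$ is null on $\tau$. The same applies with $\Calk_\kappa^r\cb$ in place of $\cb$.
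\end{proof}

\begin{lemma}\label{pairing}
For every localizing invariant $E$ there is a homomorphism
$$\pi_0H(\ca,\cb)\longrightarrow\pi_0\Hom(E(\ca),E(\cb))$$
which sends the class of a functor $f$ to $E(f)$. It is compatible with natural transformations of invariants and with exact functors on their targets. For $E=\cu_l$ it is induced by \eqref{eq:H}.
\end{lemma}

\begin{proof}
The functor $\cd\mapsto\Hom(E(\ca),E(\cd\otimes\ca))$ sends split exact sequences to fiber sequences. It receives a natural map from the space of objects of $\cd$. By Waldhausen's $S_\bullet$-construction, this map extends naturally to $K^c(\cd)$; see \cite{Bar}. Taking $\cd=\rep(\ca,\cb)$ and evaluating, we get
$$K^c\rep(\ca,\cb)\longrightarrow\Hom(E(\ca),E(\cb)),$$
naturally in $\cb$. The group $\pi_0H(\ca,\cb)=\colim_rK_r\rep(\ca,\Calk^r_\kappa\cb)$ involves only connective $K$-theory, and $E(\Calk^r_\kappa\cb)\simeq\Sigma^rE(\cb)$. We can therefore pass to the colimit.
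\end{proof}

\begin{theorem}\label{thm:loc}
If $\lambda<\aleph_\omega$, then \eqref{eq:H} is an equivalence for every $\lambda$-presented $\ca$ and every $\cb$. If $\lambda\ge\aleph_\omega$, it is not surjective on $\pi_0$ for $\ca=\ca_\lambda$ and $\cb=\cb_\lambda$.
\end{theorem}

\begin{proof}
Let $\lambda<\aleph_\omega$ and write $\cb_r=\Calk^r_\kappa\cb$. Consider the following functors of the presentation $\ca_\bullet$:
$$F_r=\Omega^rK\rep(\colim_S\ca_S,\cb_r),\qquad F'_r=\lim_S\Omega^rK\rep(\ca_S,\cb_r).$$
The construction $Z_\infty$ applies to them, with the sequences $\ca^1_\bullet\to\cp_\bullet\to\ca_\bullet$ in place of \eqref{eq:GQ}. It does not change $\colim_rF_r=H$, by lemma~\ref{Hexact} and \eqref{eq:res}. It does not change $F'_r$, because these sequences are split at each $S$. By theorem~\ref{thm:lim}, $Z_\infty F_r\simeq F'_r$. Hence
$$H(\ca,\cb)\simeq\colim_rZ_\infty F_r\simeq\colim_rF'_r.$$

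The map $F'_r\to F'_{r+2}$ factors through
$$\lim_S\Omega^{r+2}K\rep(\ca_S,\Calk^2_{\aleph_1}\cb_r).$$
By (C), the canonical map from this spectrum to
$$\lim_S\Hom(\cu_l(\ca_S),\cu_l(\cb))=\Hom(\cu_l(\ca),\cu_l(\cb))$$
is an equivalence. So $\colim_rF'_r$ also maps to the latter by an equivalence.

Now let $\lambda\ge\aleph_\omega$, and suppose that $x\in\pi_0H(\ca_\lambda,\cb_\lambda)$ maps to $\cu_l(\nu)^{-1}$. By lemma~\ref{pairing}, $x$ induces a map $E_\lambda(\ca_\lambda)\to E_\lambda(\cb_\lambda)$. It is compatible with the maps induced by $x$ on the invariants $K(X_S\otimes-)$. These invariants factor through $\cu_l$, so $x$ acts on them as $\nu^{-1}$. The image of $\iota$ then contradicts proposition~\ref{noclass}.
\end{proof}

\section{The universal localizing invariant}\label{univ}

Our first consequence requires no condition on colimits.

\begin{proposition}\label{absolute}
Let $\ca$ be $\lambda$-presented, with $\lambda<\aleph_\omega$. If $f,g:\ca\to\cb$ induce homotopic maps of localizing motives, then $E(f)\simeq E(g)$ for every localizing invariant $E$. In particular $\cu_l(\ca)=0$ implies $E(\ca)=0$.
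\end{proposition}

\begin{proof}
By theorem~\ref{thm:loc}, $f$ and $g$ have the same class in $\pi_0H(\ca,\cb)$. Apply lemma~\ref{pairing}.
\end{proof}

\begin{theorem}\label{thm:univ}
Let $\kappa$ be a regular cardinal. If $\kappa<\aleph_\omega$, every $\kappa$-finitary localizing invariant factors uniquely through $\cu_l$. If $\kappa>\aleph_\omega$, there is a $\kappa$-finitary localizing invariant with values in spectra which does not factor through $\cu_l$.
\end{theorem}

\begin{proof}
For the second assertion take $E_\Lambda$ with $|\Lambda|=\aleph_\omega$, and apply theorem~\ref{thm:exotic}.

For the first, we may enlarge $\kappa$ and assume that $\kappa=\lambda^+$ with $\aleph_0\le\lambda<\aleph_\omega$. Let $E$ be $\kappa$-finitary. By (D), it suffices to show that $E$ inverts the fully faithful motivic equivalences. So it suffices to show that $E(\cb)=0$ whenever $\cu_l(\cb)=0$.

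Write $\cb$ as a $\kappa$-filtered colimit of $\lambda$-presented dg categories $\ca_i$. The functors $\Calk_\kappa$ and $\rep(\ca_i,-)$ commute with $\kappa$-filtered colimits, and hence so does $H(\ca_i,-)$. By theorem~\ref{thm:loc}, $H(\ca_i,\cb)=0$. For each $i$, some transition functor $\ca_i\to\ca_j$ therefore has zero class in $\pi_0H(\ca_i,\ca_j)$. By lemma~\ref{pairing}, the map $E(\ca_i)\to E(\ca_j)$ is null. It follows that $E(\cb)=\colim_iE(\ca_i)=0$.
\end{proof}

Since $\aleph_\omega$ is singular, the theorem covers every regular cardinal.

\section{Concluding remarks}\label{end}

In Efimov's formula \eqref{eq:ef} two Calkin steps suffice. For uncountable $\lambda<\aleph_\omega$ we have proved theorem~\ref{thm:loc} only with the colimit over all steps, and we do not know whether it is attained at a finite stage. We have also made no attempt to optimize the quadratic bound in theorem~\ref{thm:cube}.

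By theorem~\ref{thm:exotic} and proposition~\ref{absolute}, there are dg categories with zero motive which some accessible localizing invariant detects, and none of them is $\aleph_n$-presented for a finite $n$. It would be interesting to describe the class of these dg categories.

\end{document}
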